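\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\begin{document}

\title{Optimal Bounds on the Pion Valence Distribution from Its Peak in the Residual Field Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the position and the height of the peak of the $x$-weighted pion valence distribution fix its large $x$ behavior in the residual field approach. This connection has so far been inferred from a fit with one Gaussian wave function. We consider all residual momentum distributions that are nonincreasing and log-concave in the logarithm of the invariant mass, including Gaussian, Fermi and power-law forms. We derive an upper bound on the parton distribution for arbitrary cluster and residual masses, and a lower bound for a massless residual system. Both bounds hold at every $x$, depend only on the peak, and are attained. For a massless residual system and a peak at $x_p=0.45$ ($0.5$), they fix the distribution within $\pm2.4\%$ ($\pm4.0\%$) over the whole range $x_p\le x<1$. Leading order QCD evolution preserves this accuracy. When the starting scale is unknown, we show for a massless residual system that the exponent of $(1-x)^\beta$ and the peak at the same scale satisfy $\beta\le1+\frac76\ln(1/x_p)$. We also find the exact range of residual masses compatible with a given peak.
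\end{abstract}

\maketitle

\section{Introduction}

The pion has only two valence constituents, which makes its parton distribution function (PDF) a natural place to separate soft from hard dynamics in QCD. Hard gluon exchange leads to a $(1-x)^2$ fall-off at large momentum fraction $x$~\cite{Farrar,Berger}, and some analyses of data and of lattice moments support an exponent of two or more~\cite{Aicher,Lu}. The global fits of the JAM collaboration instead prefer an exponent close to one~\cite{JAM18,JAM21,JAM25}, as does a recent reconstruction from lattice moments~\cite{Francis}.

A soft explanation of the smaller exponent was proposed by Maerovitz, Sargsian and Leon~\cite{MSL}. They used the residual field model, first developed for the nucleon~\cite{LS1}, in which a valence cluster of mass $m_V$ moves against a residual system of mass $m_R$. They fitted a Gaussian wave function to the peak of $xf(x)$, where $f$ is the valence PDF, and obtained $m_R\approx0$ together with a nearly linear fall-off. From this they concluded that the peak controls the $x\to1$ behavior and that the hard contribution is small. A later report~\cite{Sargsian26} evolved the same fit to the scales of the Drell-Yan data.

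Earlier studies of the peak found a correlation between its height and position under evolution~\cite{LSV}. A saddle point calculation with different oscillator wave functions gave the limit $x_p\le1/2$ on its position for mesons~\cite{LS2}. None of these works determines how much the large $x$ PDF can change when the wave function is varied at a fixed peak. The question matters because very different endpoint forms can mimic each other at intermediate $x$~\cite{Courtoy}.

In the present work we answer it for an infinite-dimensional class of wave functions. We construct two elementary functions $f_\pm$ from the peak alone and show that
\begin{equation}
f(x)\le f_+(x)\quad(\text{any } m_R),\qquad
f(x)\ge f_-(x)\quad(m_R=0),\qquad 0<x<1.
\label{main}
\end{equation}
Neither bound can be improved within the class. We also obtain an inequality between the peak position and the large $x$ exponent that depends on neither the wave function nor the starting scale.

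Sec.~\ref{framework} specifies the model and the class of wave functions. In Sec.~\ref{exact} we reduce the PDF to a form suited to arbitrary wave functions and find the allowed residual masses. Sec.~\ref{bounds} derives Eq.~(\ref{main}), and Sec.~\ref{evolution} includes QCD evolution. Sec.~\ref{numbers} evaluates and interprets the bounds, and Sec.~\ref{conclusion} contains the conclusions.

\section{Theoretical Framework}\label{framework}

In the model of Ref.~\cite{MSL} the cluster consists of a massless quark and antiquark and carries a fraction $z=1-x_R$ of the pion light-front momentum. The struck quark carries a fraction $(1+\cos\vartheta)/2$ of the cluster momentum, where $\vartheta$ is its polar angle in the cluster rest frame. This fraction is uniformly distributed for any isotropic cluster wave function, so the cluster enters only through its norm $N_{q\bar q}$. For a general residual wave function, Eq.~(47) of Ref.~\cite{MSL} reads
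\begin{equation}
f_\Lambda(x)=\int_x^1\frac{dz}{z^2(1-z)}\int_{k_\perp<\Lambda}d^2k_\perp\,
\frac{E_VE_R}{E_V+E_R}\;n ,
\label{model}
\end{equation}
where $n=N_{q\bar q}|\Psi_R^{NR}(k)|^2$ and $k$ is the relative momentum of the cluster and the residual system. We take $m_V>0$ and $m_R\ge0$. With $\Delta=m_V^2-m_R^2$, the kinematics is
\begin{align}
&s=s_0(z)+\frac{k_\perp^2}{z(1-z)},\qquad
s_0(z)=\frac{m_V^2}{z}+\frac{m_R^2}{1-z},\nonumber\\
&E_{V,R}=\frac{s\pm\Delta}{2\sqrt s},\qquad
4k^2=s+\frac{\Delta^2}{s}-2(m_V^2+m_R^2).
\label{kin}
\end{align}
The function $s_0$ has its minimum at $z_0=m_V/(m_V+m_R)$. We regard $n$ as a function of either $k$ or $s$, and always assume that it is bounded, with $0<N=\int d^3k\,n<\infty$.

We call $n$ \emph{admissible} if it is nonincreasing and $\ln n$ is a concave function of $\sigma=\ln s$, with the value $-\infty$ allowed. In other words, the local power with which $n$ falls with $s$ never decreases. By Eq.~(\ref{kin}), $k^2$ is convex in $\sigma$. Hence the Gaussian $e^{-B_Rk^2}$ of Ref.~\cite{MSL} is admissible for all values of its parameters. Other examples are
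\begin{equation}
(s+M^2)^{-p}\ \ (p>\tfrac32),\qquad e^{-(s/M^2)^p}\ \ (p>0),\qquad
\frac1{1+e^{(k^2-k_F^2)/M^2}},\qquad\theta(k_F-k),
\end{equation}
and all their products.

Unless stated otherwise we work with $f\equiv f_{\Lambda=\infty}$. This is the leading twist limit: the derivation of Eq.~(\ref{model}) already neglects $k_\perp^2/Q^2$ and extends the cluster integral to infinity. A cut on the invariant mass $s$ is included automatically, since it preserves admissibility. The fit of Ref.~\cite{MSL} retained a transverse cut $\Lambda=Q_0=1.3$~GeV, which breaks rotational symmetry and removes a fraction $e^{-B_R\Lambda^2}\approx0.13$ of the norm. We treat this cut separately in Sec.~\ref{cut}.

\section{The Pion PDF for an Arbitrary Residual Wave Function}\label{exact}

\subsection{Valence Parton Distribution}

At fixed $z$ one has $d^2k_\perp=\pi z(1-z)\,ds$. Substituting into Eq.~(\ref{model}) gives
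\begin{equation}
f_\Lambda(x)=\int_x^1\frac{dz}{z}\left[G(s_0(z))-G(s_\Lambda(z))\right],\qquad
s_\Lambda(z)=s_0(z)+\frac{\Lambda^2}{z(1-z)},
\label{reduced}
\end{equation}
where
\begin{equation}
G(s)=\frac\pi4\int_s^\infty ds'\,\frac{s'^2-\Delta^2}{s'^{3/2}}\,n(s')
=\int_{s'>s}d^3k'\,\frac{\sqrt{s'}}{2k'}\,n(s').
\label{G}
\end{equation}
The function $G$ is bounded, nonincreasing, and vanishes at infinity. The set of $z$ with $s_0(z)<s$ has length $2k/\sqrt s$, and therefore
\begin{equation}
\int_0^1f\,dx=\int_0^1G(s_0(z))\,dz=N.
\label{norm}
\end{equation}
As in Ref.~\cite{MSL}, we let the height of the peak fix the overall normalization.

It is convenient to introduce
\begin{equation}
t=\ln\frac1x,\qquad F(t)=f(e^{-t}),\qquad w(t)=-F''(t).
\end{equation}
The derivative $F'(t)=G(s_0(e^{-t}))$ is bounded, is monotonic on each side of $t_0=\ln(1/z_0)$, and vanishes at infinity. Thus $w$ is integrable, and $F(0)=0$ gives
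\begin{equation}
F(t)=\int_0^\infty d\tau\,\min(t,\tau)\,w(\tau).
\label{rep}
\end{equation}
For $m_R=0$ one has $s_0=m_V^2e^t$, so that
\begin{equation}
w(t)=\frac{\pi m_V^3}{4}\,w_0(t)\,n(m_V^2e^t),\qquad w_0(t)=e^{3t/2}-e^{-t/2}.
\label{w0}
\end{equation}
In this case the PDF is concave in $\ln x$, and its second derivative determines the momentum distribution. Inversions of this kind, based on rotational symmetry, are familiar from $y$-scaling~\cite{West} and from the covariant parton model~\cite{Efremov}.

\subsection{The $x\to1$ Limit}\label{endpoint}

For $m_R=0$, Eq.~(\ref{w0}) gives $w=O(t)$ and hence
\begin{equation}
f(x)=C\ln\frac1x+O\!\left((1-x)^3\right),\qquad
C=\int d^3k\,\frac{k+E_V}{2k}\,n>0.
\label{linear}
\end{equation}
The fall-off is therefore linear for every wave function. Near $x=1$ the second term of Eq.~(\ref{reduced}) contributes at most $t\,G(\Lambda^2/(1-x))=o(1-x)$, so $C$ does not depend on the cut.

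For $m_R>0$ one has instead $f(x)\le t\,G(m_R^2/(1-x))=o(1-x)$ near $x=1$. For a Gaussian this vanishes faster than any power. Thus the soft PDF at the starting scale falls linearly if and only if $m_R=0$.

\subsection{Peak Conditions and the Residual Mass}\label{peak}

Let $xf=e^{-t}F$ peak at $x_p=e^{-t_p}$ with height $x_pf_p$. Then $F(t_p)=F'(t_p)=f_p$, which by Eq.~(\ref{rep}) is equivalent to
\begin{equation}
\int_{t_p}^\infty w\,d\tau=f_p,\qquad
\int_0^{t_p}\tau\,w\,d\tau=(1-t_p)f_p .
\label{cond}
\end{equation}
For admissible $n$ and $m_R=0$ the second integral is positive, so $x_p>1/e$. The empirical peak, $x_p\sim0.5$~\cite{MSL}, lies in this range. Until Sec.~\ref{evolution} we assume $x_p>1/e$ for all masses.

For admissible $n$, Eq.~(\ref{cond}) is also sufficient for a global maximum. To see this we use the fact that the running and tail integrals of a log-concave function are log-concave~\cite{Prekopa}. In the variable $\sigma$, the integrand of $G$ is proportional to $e^{3\sigma/2}(1-\Delta^2e^{-2\sigma})n$. Hence $\ln G$ is concave and nonincreasing in $\sigma$. Also, $\ln s_0$ is convex in $t$, because
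\begin{equation}
s_0=m_V^2e^t+m_R^2\sum_{l\ge0}e^{-lt}
\label{convex}
\end{equation}
is a sum of exponentials with nonnegative coefficients. It follows that $F'$, $F$ and $e^{-t}F$ are log-concave, and a stationary point with $F>0$ is a global maximum.

We can now find which masses allow a given peak. If $z_0\le x_p$, then $G(s_0(z))$ is nonincreasing for $z\ge x_p$. This gives $F(t_p)\le t_pF'(t_p)$, which contradicts $F(t_p)=F'(t_p)>0$ since $t_p<1$.

If $z_0>x_p$, take a Gaussian with fixed $N$ and vary $B_R$. For $B_R\to0$, Eq.~(\ref{G}) and the inequality $1\le\sqrt s/2k\le1+(m_V+m_R)/2k$ show that $G\to N$ pointwise and boundedly. Hence $F'(t_p)-F(t_p)\to N(1-t_p)>0$. For $B_R\to\infty$ one has $F'(t_p)\to0$, while Eq.~(\ref{norm}) gives $F(t_p)\ge N-x_pF'(t_p)\to N$. By continuity, $F'(t_p)=F(t_p)$ for some $B_R$.

An admissible wave function with its peak at $x_p$ therefore exists if and only if
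\begin{equation}
\frac{m_R}{m_V}<\frac{1-x_p}{x_p},
\label{mass}
\end{equation}
and it can then be chosen Gaussian.

\section{Bounding the PDF by Its Peak}\label{bounds}

\subsection{General Approach for Comparing Two Distributions}

We use the classical method of comparing integrals by counting sign changes~\cite{Karlin}. Let $w_1$ and $w_2$ satisfy Eq.~(\ref{cond}) with the same $t_p$ and $f_p$. Their difference $u=w_1-w_2$ obeys
\begin{equation}
\int_0^{t_p}\tau u\,d\tau=0,\qquad\int_{t_p}^\infty u\,d\tau=0.
\label{ucond}
\end{equation}
Suppose that $u\ge0$ on an interval with endpoints $\tau_1\le t_p\le\tau_2$, and $u\le0$ outside it. Using Eq.~(\ref{ucond}) in Eq.~(\ref{rep}), one finds
\begin{align}
F_1(t)-F_2(t)&=\int_0^{t_p}\left[\min\left(\frac t\tau,1\right)-\min\left(\frac t{\tau_1},1\right)\right]\tau u\,d\tau
&&(t\le t_p),\nonumber\\
F_1(t)-F_2(t)&=\int_{t_p}^\infty\left[\min(t,\tau)-\min(t,\tau_2)\right]u\,d\tau
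&&(t\ge t_p).
\end{align}
In each line the bracket and $u$ have opposite signs. Consequently
\begin{equation}
F_1(t)\le F_2(t)\quad\text{for all }t>0.
\label{compare}
\end{equation}

\subsection{Lower Bound}

For $m_R=0$ consider a step distribution, for which $w_-=c\,w_0(\tau)\theta(t_F-\tau)$. Define
\begin{equation}
A(t)=\frac49\left(e^{3t/2}-1\right)+4\left(1-e^{-t/2}\right)-\frac83t,
\end{equation}
so that $A''=w_0$ and $A(0)=A'(0)=0$. The conditions (\ref{cond}) fix $c>0$ and $t_F>t_p$ uniquely:
\begin{equation}
c=\frac{(1-t_p)f_p}{t_pA'(t_p)-A(t_p)},\qquad
cA'(t_F)=C_-\equiv f_p+cA'(t_p).
\label{Cminus}
\end{equation}
The corresponding PDF is
\begin{equation}
f_-(x)=C_-\,t-cA(t)\qquad(t\le t_F),
\label{fminus}
\end{equation}
and it is constant for $t\ge t_F$.

Now take any nonincreasing $n$ with $m_R=0$ and the same peak. By Eq.~(\ref{w0}), $w/w_0$ is nonincreasing, whatever the value of $m_V$. Let $\tau_1$ be the infimum of the points where $w/w_0\le c$. The difference $u=w_--w$ satisfies Eq.~(\ref{ucond}), whose first condition requires $\tau_1\le t_p$. Then $u\ge0$ on $(\tau_1,t_F)$ and $u\le0$ outside this interval. Eq.~(\ref{compare}) gives
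\begin{equation}
f(x)\ge f_-(x)\qquad(m_R=0,\ \ 0<x<1).
\label{lower}
\end{equation}
The step distribution is admissible, so the bound is attained.

\subsection{Upper Bound}

Consider next $m_R=0$ with the power law $n\propto s^{-\nu-3/2}$, $\nu>0$. It is admissible and gives
\begin{equation}
w_+(\tau)=Ke^{-\nu\tau}(1-e^{-2\tau}).
\end{equation}
Eq.~(\ref{cond}) requires $\int_0^{t_p}\tau w_+d\tau\big/\int_{t_p}^\infty w_+d\tau=1-t_p$. Multiplying both integrals by $e^{\nu t_p}$ shows that this ratio increases strictly from $0$ to $\infty$ as $\nu$ runs over $(0,\infty)$. There is thus exactly one solution $\nu>0$. Carrying out the integrals, it is the positive root of
\begin{equation}
\frac{1-(\nu+1)x_p^\nu}{\nu^2}=\frac{1-(\nu+3)x_p^{\nu+2}}{(\nu+2)^2},
\label{nu}
\end{equation}
and the PDF is
\begin{equation}
f_+(x)=\frac{C_+}{2}\left[\frac{\nu+2}{\nu}(1-x^\nu)-\frac{\nu}{\nu+2}(1-x^{\nu+2})\right],\qquad
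C_+=\frac{2f_p}{x_p^\nu(\nu+2-\nu x_p^2)}.
\label{fplus}
\end{equation}

Let $w$ belong to any admissible $n$ with the same peak and arbitrary masses. We show below that the set $S=\{\tau>0:w(\tau)\ge w_+(\tau)\}$ is an interval. By Eq.~(\ref{ucond}), $S$ meets both $(0,t_p)$ and $(t_p,\infty)$. It must then contain $t_p$, so that Eq.~(\ref{compare}) applies to $u=w-w_+$.

\subsubsection{Massless Residual System}

By Eq.~(\ref{w0}), $\ln(w/w_+)=\ln n+(\nu+\frac32)\tau+\text{const}$. Since $\sigma=\tau+\ln m_V^2$, this function is concave in $\tau$. Hence $S$ is an interval.

\subsubsection{Massive Residual System}

For $\tau\le t_0$ one has $w\le0$, so only $\tau>t_0$ can belong to $S$. In this region $\sigma=\ln s_0(e^{-\tau})$ increases with $\tau$. It is therefore enough to show that $\ln(w/w_+)$ is concave in $\sigma$.

We use units with $m_V=1$, write $m_R=r$ and $z=e^{-\tau}$, and define
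\begin{equation}
\epsilon=\frac{rz}{1-z}\in(0,1),\qquad a=r+\epsilon,\qquad b=1+r\epsilon .
\end{equation}
Direct substitution gives
\begin{align}
&s_0=\frac{ab}{\epsilon},\qquad
s_0+\Delta=\frac{a+\epsilon b}{\epsilon},\qquad
s_0-\Delta=\frac{r(b+\epsilon a)}{\epsilon},\nonumber\\
&\frac{ds_0}{d\tau}=\frac{a(1-\epsilon^2)}{\epsilon},\qquad
1-z^2=\frac{r(a+\epsilon)}{a^2},\qquad
\frac{d\sigma}{d\epsilon}=-\frac{r(1-\epsilon^2)}{\epsilon ab}.
\label{param}
\end{align}
From Eq.~(\ref{G}), $w=\frac\pi4(s_0^2-\Delta^2)s_0^{-3/2}\,n\,ds_0/d\tau$. Therefore
\begin{equation}
\ln\frac{w}{w_+}=\ln n+\nu\tau+\frac32\sigma+\ln Y+\text{const},\qquad
Y=\frac{(1-\epsilon^2)(a+\epsilon b)(b+\epsilon a)}{(a+\epsilon)\,b^3}.
\label{logratio}
\end{equation}
The term $\ln n$ is concave in $\sigma$ by assumption. So is $\tau$, because by Eq.~(\ref{convex}) it is the inverse of an increasing convex function. For the last term, Eq.~(\ref{param}) gives
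\begin{equation}
r\frac{d\ln Y}{d\sigma}=\frac{\epsilon a}{1-\epsilon^2}
\left\{\left[\frac{2\epsilon b}{1-\epsilon^2}+2r-\frac{2ab}{b+\epsilon a}\right]
+\left[r+\frac{2b}{a+\epsilon}-\frac{2b^2}{a+\epsilon b}\right]\right\}.
\end{equation}
With the identities $b-ra=1-r^2$ and $b^2-a^2=(1-r^2)(1-\epsilon^2)$, the two square brackets reduce to
\begin{equation}
\frac{2\epsilon a(a+\epsilon b)}{(1-\epsilon^2)(b+\epsilon a)}
\qquad\text{and}\qquad
\frac{r\,[\,r^2(1-\epsilon^2)+2\epsilon a\,]}{(a+\epsilon)(a+\epsilon b)} .
\end{equation}
Using also $r^2+2\epsilon a=a^2+\epsilon^2$, one arrives at
\begin{equation}
r\frac{d\ln Y}{d\sigma}=
\frac{2\epsilon a(a+\epsilon b)}{(1-\epsilon^2)^2}\cdot\frac{\epsilon a}{b+\epsilon a}
+ra\cdot\frac{\epsilon}{a+\epsilon b}
\left[\frac{a^2+\epsilon^2}{a+\epsilon}+\frac{2\epsilon^2a}{1-\epsilon^2}\cdot\frac{\epsilon}{a+\epsilon}\right].
\label{slope}
\end{equation}
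The right-hand side is built from sums and products of positive increasing functions of $\epsilon\in(0,1)$. For the four factors where this is not immediate, it follows from
\begin{align}
&\frac{b+\epsilon a}{\epsilon a}=1+\frac{r+1/\epsilon}{r+\epsilon},&
&\frac{a+\epsilon b}{\epsilon}=2+r\left(\epsilon+\frac1\epsilon\right),\nonumber\\
&\frac{a+\epsilon}{\epsilon}=2+\frac r\epsilon,&
&\frac{a^2+\epsilon^2}{a+\epsilon}=\frac12\left(r+2\epsilon+\frac{r^2}{r+2\epsilon}\right).
\end{align}
The first three expressions decrease with $\epsilon$ and the fourth increases.

Since $\epsilon$ decreases with $\sigma$, Eq.~(\ref{slope}) shows that $\ln Y$ is concave in $\sigma$. Hence Eq.~(\ref{logratio}) is concave and $S$ is an interval. For every admissible wave function we obtain
\begin{equation}
f(x)\le f_+(x)\qquad(m_R\ge0,\ \ 0<x<1),
\label{upper}
\end{equation}
with equality for the massless power law. This completes the derivation of Eq.~(\ref{main}).

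A shape assumption is needed for such a bound. Without one, the weight in the second integral of Eq.~(\ref{cond}) could be concentrated near an arbitrarily small $\tau=\eta$. The coefficient $C=\int w\,d\tau\approx f_p[1+(1-t_p)/\eta]$ would then be unbounded at a fixed peak.

\subsection{Width of the Allowed Band}

Let $\rho=C_+/C_-$, which is at least one because $f_-\le f_+$, and consider $h=\rho F_--F_+$ on $[0,t_p]$. Its second derivative
\begin{equation}
h''(t)=w_0(t)\left[Ke^{-(\nu+3/2)t}-\rho c\right]
\end{equation}
can change sign only from positive to negative. Thus $h'$ takes its minimum at an endpoint. Since $h'(0)=0$ and $h'(t_p)=(\rho-1)f_p\ge0$, we have $h'\ge0$, and $h(0)=0$ gives $h\ge0$. For $m_R=0$ it follows that
\begin{equation}
f_-(x)\le f(x)\le f_+(x)\le\frac{C_+}{C_-}f_-(x)\qquad(x_p\le x<1).
\label{band}
\end{equation}
In this range every admissible PDF differs from $(f_++f_-)/2$ by a relative amount of at most
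\begin{equation}
\delta=\frac{C_+-C_-}{C_++C_-}.
\label{delta}
\end{equation}
In particular, the coefficient of $1-x$ in Eq.~(\ref{linear}) satisfies $C_-\le C\le C_+$.

\subsection{Transverse Momentum Cut}\label{cut}

The lower bound is the one that limits the room for a hard component. We now extend it to the cut distribution fitted in Ref.~\cite{MSL}. Let $m_R=0$ and let $n$ be nonincreasing. In this subsection $x_p$, $f_p$ and $f_-$ refer to the peak of $xf_\Lambda$, with $1/e<x_p\le1/2$.

The convex function $s_\Lambda(z)$ takes the same value at $x_p$ and at the point $x_*=e^{-t_*}>x_p$ given by
\begin{equation}
\frac{x_*}{1-x_*}=\left(1+\frac{m_V^2}{\Lambda^2}\right)\frac{1-x_p}{x_p}.
\end{equation}
Fix $t\le t_*$ and define the linear functional
\begin{equation}
L[F]=F(t)-tF'(t_p)-\alpha\left[F(t_p)-t_pF'(t_p)\right],
\end{equation}
where
\begin{equation}
\alpha=\min\left(\alpha_0,\frac t{t_*}\right),\qquad
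\alpha_0=\frac{\int_0^{t_p}\min(t,\tau)\,w_0\,d\tau}{\int_0^{t_p}\tau\,w_0\,d\tau}.
\end{equation}
For the uncut term of Eq.~(\ref{reduced}), $L[F]=\int_0^{t_p}[\min(t/\tau,1)-\alpha]\,\tau w\,d\tau$. Both $\min(t/\tau,1)$ and $w/w_0$ are nonincreasing. Chebyshev's integral inequality with weight $\tau w_0$, together with $\alpha\le\alpha_0$, gives $L[F]\ge0$.

The remaining term contributes $\Phi(t)-\alpha\Phi(t_p)$ to $L$, where
\begin{equation}
\Phi(t)=\int_0^t[D(t_p)-D(\tau)]\,d\tau,\qquad D(\tau)=G(s_\Lambda(e^{-\tau})).
\end{equation}
On $(0,t_*)$ the function $D$ is nondecreasing and does not exceed $D(t_p)$, so $\Phi$ is concave and nonnegative there. On $(t_*,t_p)$ one has $D\ge D(t_p)$, so $\Phi(t_p)\le\Phi(t_*)$. Hence
\begin{equation}
\Phi(t)\ge\frac{t}{t_*}\Phi(t_*)\ge\alpha\Phi(t_*)\ge\alpha\Phi(t_p).
\end{equation}
Adding the two contributions and using the peak conditions gives $f_\Lambda(x)\ge f_p[t+\alpha(1-t_p)]$. Since $f_-(x)=f_p[t+\alpha_0(1-t_p)]$, this is
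\begin{equation}
f_\Lambda(x)\ge\min\left\{f_-(x),\ f_p\left(1+\frac{1-t_p}{t_*}\right)\ln\frac1x\right\}
\qquad(x_*\le x<1).
\label{cutbound}
\end{equation}
We do not claim the upper bound (\ref{upper}) at finite $\Lambda$.

\section{QCD Evolution and the Large $x$ Exponent}\label{evolution}

\subsection{Evolution of the Bounds}

Suppose that the model applies at a scale $Q_0$, and let $F_Q$ denote the PDF evolved to $Q\ge Q_0$. Mellin moments in $x$ are Laplace transforms in $t$, $\hat F(j)=\int_0^\infty e^{-jt}F\,dt$. Leading order evolution with the nonsinglet kernel $C_F[(1+z^2)/(1-z)]_+$ multiplies them by
\begin{equation}
\hat U(j)=\exp\left[\gamma\int_0^\infty\frac{d\tau}{\tau}\left(e^{-j\tau}-e^{-\tau}\right)\kappa(\tau)\right],
\label{U}
\end{equation}
where
\begin{equation}
\kappa(\tau)=\frac{\tau\cosh\tau}{e^\tau-1},\qquad
\gamma=\frac{C_F}{\pi}\int_{Q_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\alpha_s(\mu^2).
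\end{equation}
Thus $F_Q=U*F$, where $*$ denotes convolution on $[0,t]$.

The kernel $U$ is nonnegative. Indeed, restricting the integral in Eq.~(\ref{U}) to $\tau>\eta$ and expanding the exponential gives a positive sum of convolution powers of a nonnegative function, and positivity survives the limit $\eta\to0$. Eq.~(\ref{main}) therefore holds between the evolved functions at every $Q\ge Q_0$. Evolution at a given $x$ involves only larger momentum fractions, so Eq.~(\ref{band}) also persists for $x\ge x_p(Q_0)$, with the same $\delta$.

\subsection{Relation Between the Peak and the Exponent}

The scale $Q_0$ is not known in advance, so it is useful to have a relation in which it does not appear. Take $m_R=0$ and any $n$, not necessarily admissible. At large $j$ one has $\hat F\simeq C/j^2$ and $\hat U\simeq e^{\gamma(3/4-\gamma_E)}j^{-\gamma}$, where $\gamma_E$ is Euler's constant. Since $F_Q$ is nondecreasing, Karamata's Tauberian theorem~\cite{Feller} gives the familiar shift of the exponent~\cite{Gross}:
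\begin{equation}
f(x,Q^2)\simeq\frac{C\,e^{\gamma(3/4-\gamma_E)}}{\Gamma(2+\gamma)}(1-x)^\beta,\qquad\beta=1+\gamma.
\label{beta}
\end{equation}

Differentiating Eq.~(\ref{U}) with respect to $j$ gives $tU=\gamma\,\kappa*U$. Applying this to $F_Q'=U*F'$, one obtains the identity
\begin{equation}
tF_Q'=\gamma\,\kappa*F_Q'+U*(tF').
\label{identity}
\end{equation}
Because $F$ is concave and nondecreasing with $F(0)=0$, we have $0\le tF'\le F$. The last term of Eq.~(\ref{identity}) therefore lies between $0$ and $F_Q$.

It remains to bound $\kappa$. Comparison of Taylor coefficients shows that $\sinh\tau/\tau\le(2+\cosh\tau)/3$ and $(\cosh\tau-1)/\tau\le\frac12\sinh\tau$. With the Cauchy-Schwarz inequality, for all $\tau>0$,
\begin{equation}
\frac1{\kappa(\tau)}\le\frac13+\frac{2}{3\cosh\tau}+\frac12\tanh\tau
\le\frac13+\sqrt{\frac49+\frac14}=\frac76 .
\end{equation}
In the other direction, $e^\tau-1-\tau\cosh\tau$ vanishes at $\tau=0$, has derivative $(1-\tau)\sinh\tau$, and equals $3-\frac{17}8\ln4>0$ at $\tau=\ln4$. Hence $\kappa\le1$ for $\tau\le\ln4$. Since $F_Q'\ge0$ and $F_Q(0)=0$, Eq.~(\ref{identity}) yields
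\begin{equation}
\frac67(\beta-1)\le\frac{tF_Q'(t)}{F_Q(t)}\le\beta ,
\label{logslope}
\end{equation}
where the first inequality holds for all $x$ and the second for $x\ge1/4$. At the peak $F_Q'=F_Q$, so that
\begin{equation}
\ln\frac1{x_p(Q)}\le\beta(Q)\le1+\frac76\ln\frac1{x_p(Q)},
\label{exponent}
\end{equation}
with the lower bound valid for $x_p(Q)\ge1/4$. The upper bound used only $F'\ge0$ and $F\simeq Ct$. It therefore holds for any transverse cut as well.

\section{Numerical Results}\label{numbers}

\subsection{Parameters of the Bounds}

Table~\ref{table} lists the values of the closed expressions above for three peak positions. No fit is involved, and the height of the peak enters only through the overall factor $f_p$.

\begin{table}[htbp]
\caption{The bounds of Eqs.~(\ref{fminus}) and (\ref{fplus}), the relative half-width $\delta$ of Eq.~(\ref{delta}), and the upper limit $\beta_{\max}$ of Eq.~(\ref{exponent}). In the last column $x_p$ may refer to any scale $Q\ge Q_0$. In the others it refers to $Q_0$.}
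\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$x_p$ & $\nu$ & $C_-/f_p$ & $C_+/f_p$ & $f_-(0.8)/f_p$ & $f_+(0.8)/f_p$ & $\delta$ & $\beta_{\max}$\\
\hline
0.40 & 0.270 & 1.131 & 1.150 & 0.252 & 0.256 & 0.9\% & 2.07\\
0.45 & 0.790 & 1.363 & 1.429 & 0.303 & 0.314 & 2.4\% & 1.93\\
0.50 & 1.461 & 1.641 & 1.778 & 0.362 & 0.384 & 4.0\% & 1.81\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the values $m_V=0.95$~GeV and $\Lambda=1.3$~GeV of Ref.~\cite{MSL}, the three rows have $x_*=0.70$, $0.65$ and $0.61$. In the first two rows the right-hand side of Eq.~(\ref{cutbound}) is $f_-$ itself. In the third it gives $C\ge1.61f_p$ in place of $1.64f_p$. The lower bound is thus almost unaffected by the cut.

\subsection{Interpretation of the Results}

The results separate two aspects of the observation made in Refs.~\cite{MSL,Sargsian26}. The \emph{power} of $1-x$ at the starting scale is not fixed by the peak. By Eq.~(\ref{mass}), a peak at $x_p=1/2$ can be reproduced at leading twist by a Gaussian with any $m_R<m_V$, and for $m_R>0$ that PDF vanishes faster than any power. What selects $m_R=0$ is the linear fall-off. Once $m_R=0$ is adopted, the peak does fix the \emph{magnitude and shape} of the PDF at all larger $x$ to a few percent. This holds for every $m_V$ and every admissible wave function, so agreement with data in this region says little about either.

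The bounds also quantify the room for other mechanisms, provided that the peak is attributed to the soft component as in Ref.~\cite{MSL}. As an illustration, take the approximate empirical shape $xf\propto x(1-x)$ quoted there, for which $x_p=1/2$ and $f=2f_p(1-x)$. For $m_R=0$ the soft component supplies $91$--$96\%$ of this PDF at $x=0.8$, and $82$--$89\%$ as $x\to1$. No admissible wave function and no choice of masses can exceed the upper figures. With the transverse cut of Ref.~\cite{MSL}, the soft share as $x\to1$ is still at least $80\%$.

Eq.~(\ref{exponent}) shows that evolution of a soft input with $m_R=0$ can reach $\beta\ge2$ only after the peak has moved to $x_p\le e^{-6/7}\approx0.424$. An exponent of two observed together with a peak above this value would exclude such an input at leading order, for all wave functions and starting scales.

A test at finite $x$ follows from Eq.~(\ref{logslope}). The effective exponent $\partial\ln f/\partial\ln(1-x)$, averaged in $\ln(1-x)$ over $0.7\le x\le0.95$, cannot exceed
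\begin{equation}
\beta\,\frac{\ln(\ln0.7/\ln0.95)}{\ln6}\approx1.08\,\beta .
\end{equation}
Ref.~\cite{JAM25} quotes $1.16(4)$ for this range at its input scale $m_c$. If that number is identified with our average, it implies $\beta\ge1.07(4)$, a mild preference for $Q_0<m_c$ or for contributions beyond the massless soft one. This is only an indication, since the averaging prescriptions may differ and that analysis goes beyond leading order.

\section{Conclusion and Outlook}\label{conclusion}

We have derived optimal bounds on the pion valence PDF in the residual field model, given the position and the height of its $x$-weighted peak. A power-law wave function with a massless residual system gives the largest PDF at every $x$, among all admissible wave functions and all masses. For a massless residual system a step distribution gives the smallest. For the peak positions considered, the resulting band has a half-width of about $1$--$4\%$ all the way to $x=1$, and leading order evolution does not widen it. We have also found the exact mass range allowed by the peak, and an upper limit on the large $x$ exponent that is independent of the starting scale.

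These statements rely on the massless valence quarks and isotropic wave functions of the model, and they do not include hard gluon exchange. Since the bounds need only the peak, they can be applied replica by replica to global fits to measure the part of the PDF that the soft mechanism cannot describe. Natural extensions are to next-to-leading order evolution and to the kaon, where the strange quark mass makes the distribution inside the cluster nonuniform.

\end{document}
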